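\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HR}{\mathcal{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
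\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Failure of model completeness in type III via doubling]{Failure of model completeness in type III via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We call a W$^*$-probability space \emph{doubling} when its $2\times 2$ amplification embeds into one of its ultrapowers. Every $\sigma$-finite factor of type $\III$ is shown to be doubling with respect to every faithful normal state. It follows that no such factor has a model complete theory and, more strongly, that its universal theory has no model companion.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{W$^*$-probability space} is a pair $(M,\varphi)$ consisting of a $\sigma$-finite von Neumann algebra $M$ and a faithful normal state $\varphi$. A normal unital $*$-homomorphism $\pi\colon N\to M$ is an \emph{embedding} of $(N,\psi)$ into $(M,\varphi)$ when it respects the states and their modular groups, that is,
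\[
\varphi\circ\pi=\psi \quad\text{and}\quad \sigma^\varphi_t\circ\pi=\pi\circ\sigma^\psi_t \text{ for every } t\in\R.
\]
These structures form an elementary class in continuous logic \cite{Dab,AAGHS}, whose existentially closed members were studied in \cite{GH}. A theory is \emph{model complete} when all the embeddings between its models are elementary.

The question of which factors have a model complete theory originates in the tracial setting. Goldbring, Hart, and Sinclair proved that the theory of tracial von Neumann algebras has no model companion \cite{GHS}, and the theory of the hyperfinite $\II_1$ factor $\HR$ was shown not to be model complete in \cite{FGHS}. Farah, Jekel, and Pi extended the latter result to each $\II_1$ factor $Q$ such that $\MM_2\otimes Q$ embeds into an ultrapower of $Q$, where $\MM_2$ is the algebra of complex $2\times2$ matrices \cite{FJP}. They also outlined an argument for factors of type $\III_1$ \cite[Sec.\ 6.3]{FJP}, which was recently completed by Arulseelan \cite[Sec.\ 5]{Aru}. For factors of type $\III_\lambda$ with $0<\lambda<1$, Arulseelan reached the same conclusion under the hypothesis that $(\MM_2\otimes M,\tr\otimes\varphi)$ embeds into an ultrapower of $(M,\varphi)$, which he verified for separable McDuff factors \cite[Thm.\ 5.8]{Aru}. This left undecided the other factors of type $\III_\lambda$, such as the full ones, as well as the factors of type $\III_0$. Here we settle the question for all factors of type $\III$.

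We refer to the above hypothesis as \emph{doubling}. It persists in limits of chains and in norm limits of states (Proposition \ref{Prop : permanence}), and it is incompatible with the existence of a model companion (Theorem \ref{Thm : no companion}). The proof of the second fact uses the block diagonal embeddings and the relative commutants of \cite{FJP,Aru}, but replaces their random matrices by an iterated ultrapower of a group with property (T).

We then prove that in type $\III$ the hypothesis is always satisfied (Theorem \ref{Thm : type III doubles}). In type $\III_\lambda$ with $\lambda>0$, this follows from the classification of states by Haagerup and St{\o}rmer \cite{HS}. In type $\III_0$, we write the factor as the limit of a chain of semifinite algebras and obtain the required embeddings from the recurrence of a trace-contracting automorphism (Proposition \ref{Prop : contraction}). Our main result is the consequence that, for every factor $M$ of type $\III$ and every faithful normal state $\varphi$, the theory of $(M,\varphi)$ is not model complete and its universal part has no model companion (Theorem \ref{Thm : main}). In particular, a factor with QWEP has a model complete theory exactly when it is of type $\I$ (Corollary \ref{Cor : classification}). We do not decide whether some factor of type $\II$ that is not doubling has a model complete theory.

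\section{Doubling}

Given a W$^*$-probability space $(M,\varphi)$ and $x\in M$, let
\[
\|x\|_\varphi\coloneqq\varphi(x^*x)^{1/2}\quad\text{and}\quad \|x\|^\#_\varphi\coloneqq\Big(\frac{\|x\|_\varphi^2+\|x^*\|_\varphi^2}{2}\Big)^{1/2}.
\]
For each positive integer $n$, we write $S_n(M)$ for the set of all $x\in M$ such that $\|x\|\leq n$ and
\[
\|yx\|_\varphi\leq n\|y\|_\varphi\quad\text{and}\quad\|yx^*\|_\varphi\leq n\|y\|_\varphi\quad\text{for every }y\in M.
\]
The \emph{centralizer} of $\varphi$ is the fixed point algebra of $\sigma^\varphi$, and its unit ball is contained in $S_1(M)$. We omit the state from the notation when it is clear from the context.

A unital von Neumann subalgebra $N\subseteq M$ will be called \emph{invariant} when $\sigma_t^\varphi(N)=N$ for every $t\in\R$. By Takesaki's theorem \cite[Thm.\ IX.4.2]{Tak}, this happens exactly when there is a $\varphi$-preserving normal conditional expectation of $M$ onto $N$. In this case, the inclusion of $N$ into $M$ is an embedding.

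Consider a family of W$^*$-probability spaces $(M_i,\varphi_i)$ and an ultrafilter $\U$ over its index set. Let $J$ be the set of bounded families $(x_i)$ with $\lim_\U\|x_i\|^\#_{\varphi_i}=0$. The \emph{Ocneanu ultraproduct} $\prod_\U(M_i,\varphi_i)$ is the quotient by $J$ of the algebra of bounded families $x$ such that $xJ+Jx\subseteq J$, endowed with the state $\lim_\U\varphi_i$ (see \cite{AH}). For an algebra with a faithful normal finite trace, the resulting ultrapower is the usual tracial one. We work in the following framework, which is summarized in \cite[Sec.\ 1.1]{Aru}.

\begin{Theorem}[{\cite[Sec.\ 6]{AAGHS}}]
W$^*$-probability spaces are the models of a theory in continuous logic. Its sorts are the sets $S_n$ with the metric induced by $\|\cdot\|^\#_\varphi$, and its language contains symbols for the $*$-algebra operations and for the state. The embeddings and the ultraproducts in the sense of model theory are the ones described above.
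\end{Theorem}

\begin{Definition}
For two W$^*$-probability spaces $N$ and $M$, we write $N\preceq M$ when $N$ embeds into some ultrapower of $M$.
\end{Definition}

\begin{Remark}\label{Rem : universal}
By a \emph{universal sentence} we mean a sentence $\sup_{\vec x}\chi(\vec x)$ with $\chi$ quantifier-free. As for any metric structures, $N\preceq M$ holds exactly when the value of each universal sentence in $N$ is at most its value in $M$ (see \cite{BBHU} for background). Thus, the spaces $N\preceq M$ are the models of the universal theory of $M$. It also follows that $\preceq$ is transitive and, by \L o\'s's Theorem, that $\prod_\U N_i\preceq\prod_\U M_i$ whenever $N_i\preceq M_i$ for every $i$.
\qed
\end{Remark}

\begin{Proposition}\label{Prop : limits}
The following hold for a W$^*$-probability space $(M,\varphi)$:
\begin{enumerate}[\normalfont(i)]
\item\label{item : chain} If a W$^*$-probability space $N$ is generated by an increasing sequence of invariant subalgebras $N_k\preceq M$, then $N\preceq M$;
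\item\label{item : norm} If a sequence of faithful normal states $\varphi_k$ converges in norm to $\varphi$, then $\prod_\U(M,\varphi_k)=(M,\varphi)^\U$ for every nonprincipal ultrafilter $\U$ over $\N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(\ref{item : chain}): Let $\psi$ be the state of $N$ and $E_k\colon N\to N_k$ the $\psi$-preserving conditional expectation. For $x\in S_n(N)$ and $y\in N_k$ we have
\[
\|yE_k(x)\|_\psi=\|E_k(yx)\|_\psi\leq\|yx\|_\psi\leq n\|y\|_\psi,
\]
and similarly for $x^*$. Hence, $E_k(x)\in S_n(N_k)$. The maps $E_k$ induce an increasing sequence of projections on $L^2(N,\psi)$ with supremum $1$, so $\|E_k(x)-x\|^\#_\psi\to0$. Therefore, the union of the sets $S_n(N_k)$ is dense in $S_n(N)$, and the value of a universal sentence in $N$ is the supremum of its values in the various $N_k$.

(\ref{item : norm}): The two ultraproducts are built from the same set $J$ and carry the same state.
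\end{proof}

Let $\tr$ be the normalized trace on $\MM_2$ and $e_{ab}$ its matrix units.

\begin{Definition}
The \emph{double} of a W$^*$-probability space $(M,\varphi)$ is
\[
\D(M,\varphi)\coloneqq(\MM_2\otimes M,\tr\otimes\varphi).
\]
We say that $(M,\varphi)$ is \emph{doubling} when $\D(M,\varphi)\preceq(M,\varphi)$.
\end{Definition}

The modular group of $\tr\otimes\varphi$ is $\id\otimes\sigma^\varphi$. Therefore, each embedding $N\to M$ induces an embedding $\D(N)\to\D(M)$. Moreover, taking matrix entries identifies $\D(M)^\U$ with $\D(M^\U)$. Consequently, $N\preceq M$ implies $\D(N)\preceq\D(M)$.

\begin{Proposition}\label{Prop : permanence}
The following hold for a W$^*$-probability space $(M,\varphi)$:
\begin{enumerate}[\normalfont(i)]
\item\label{item : doubling chain} If $M$ is generated by an increasing sequence of invariant doubling subalgebras, then $M$ is doubling;
\item\label{item : doubling norm} If $\varphi$ is a norm limit of faithful normal states $\varphi_k$ such that each $(M,\varphi_k)$ is doubling, then $(M,\varphi)$ is doubling;
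\item\label{item : doubling R} If $M$ is doubling, then $\D(N)\preceq M$ for every $N\preceq M$, and $\HR\vot M\preceq M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(\ref{item : doubling chain}): If $M_k$ are the given subalgebras, then $\D(M_k)\preceq M_k\preceq M$, and the algebras $\D(M_k)$ generate $\D(M)$. Hence, Proposition \ref{Prop : limits}(\ref{item : chain}) applies.

(\ref{item : doubling norm}): By Proposition \ref{Prop : limits}(\ref{item : norm}) and Remark \ref{Rem : universal},
\[
\D(M,\varphi)\preceq\prod\nolimits_\U\D(M,\varphi_k)\preceq\prod\nolimits_\U(M,\varphi_k)\preceq(M,\varphi).
\]

(\ref{item : doubling R}): From $N\preceq M$ we obtain $\D(N)\preceq\D(M)\preceq M$. By induction, $\D^k(M)\preceq M$ for every $k$. These algebras form a chain generating $\HR\vot M$, and we conclude by Proposition \ref{Prop : limits}(\ref{item : chain}).
\end{proof}

In order to pass from traces to arbitrary states, we need embeddings that fix prescribed projections.

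\begin{Definition}
A von Neumann algebra $Q$ with a faithful normal finite trace $\tau$ is \emph{strongly doubling} when for all projections $p_1,\dots,p_n\in Q$ with sum $1$ there are an ultrafilter $\U$ and a unital $*$-homomorphism $\pi\colon\MM_2\otimes Q\to Q^\U$ such that
\[
\tau^\U\circ\pi=\tr\otimes\tau\quad\text{and}\quad\pi(1\otimes p_j)=p_j\text{ for every }j\leq n.
\]
\end{Definition}

Since it preserves the traces, such a map $\pi$ is normal and injective.

\begin{Example}[\textsf{Finite factors}]\label{Exa : finite factors}
Let $Q$ be a $\II_1$ factor that is doubling with respect to its trace. This is the case when $Q\preceq\HR$, for then $\D(Q)\preceq\D(\HR)\cong\HR\subseteq Q$. In the factor $Q^\U$, projections of equal trace are equivalent. Therefore, an embedding $\MM_2\otimes Q\to Q^\U$ can be conjugated by a unitary so as to send each $1\otimes p_j$ to $p_j$, and $Q$ is strongly doubling. Tensoring such an embedding with a matrix algebra and cutting it by a projection, we see in the same way that all the amplifications of $Q$ are strongly doubling.
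\qed
\end{Example}

\begin{Proposition}\label{Prop : semifinite}
Let $P$ be a $\sigma$-finite von Neumann algebra of type $\II$ with a faithful normal semifinite trace $\tau$. Suppose that $qPq$ is strongly doubling for every nonzero projection $q$ with $\tau(q)<\infty$. Then $(P,\psi)$ is doubling for every faithful normal state $\psi$.
\end{Proposition}

\begin{proof}
We have $\psi=\tau(k\,\cdot)$ for a nonsingular positive operator $k$ affiliated with $P$ such that $\tau(k)=1$. For $t>1$, the spectral projections $1_{[t^j,t^{j+1})}(k)$ with $j\in\Z$ have finite trace and sum $1$. Moreover, the operator
\[
k_t\coloneqq\sum_{j\in\Z}t^j1_{[t^j,t^{j+1})}(k)
\]
satisfies $k_t\leq k\leq tk_t$. Thus, the faithful normal states $\tau(k_t\,\cdot)/\tau(k_t)$ converge in norm to $\psi$ as $t\to1$. In view of Proposition \ref{Prop : permanence}(\ref{item : doubling norm}), we may assume that $k=\sum_{j\geq1}\lambda_jp_j$, where $\lambda_j>0$ and the $p_j$ are finitely or countably many nonzero projections of finite trace with sum $1$.

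Let $q_n\coloneqq p_1+\dots+p_n$ and $P_n\coloneqq q_nPq_n+\C(1-q_n)$. As $\sigma_t^\psi$ is conjugation by $k^{it}$, the algebras $P_n$ are invariant. They increase and generate $P$. By Proposition \ref{Prop : limits}(\ref{item : chain}), it suffices to show that $\D(P_n)\preceq P$ for every $n$.

Let $Q\coloneqq q_nPq_n$ and $B\coloneqq(1-q_n)P(1-q_n)$. The subalgebra $Q\oplus B$ of $P$ is invariant. By assumption, there is a trace-preserving map $\pi\colon\MM_2\otimes Q\to Q^\U$ as in the definition of a strongly doubling algebra for $p_1,\dots,p_n$. Then $\pi(1\otimes kq_n)=kq_n$. The restriction of $\psi^\U$ to $Q^\U$ is $\tau^\U(kq_n\,\cdot)$, and its modular group is conjugation by $(kq_n)^{it}$. Hence, $\pi$ respects the restrictions of the states and of the modular groups. If $q_n=1$, we are done. Otherwise, each $p_jPp_j$ with $j>n$ is of type $\II_1$ and, therefore, contains a unital copy of $\MM_2$. The sum of these copies is a unital $*$-homomorphism $\iota\colon\MM_2\to B$ with values in the centralizer of $\psi$. In particular, $\psi\circ\iota=\psi(1-q_n)\tr$. Therefore,
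\[
\pi\oplus\iota\colon(\MM_2\otimes Q)\oplus\MM_2\to Q^\U\oplus B^\U
\]
is an embedding of $\D(P_n)$ into $(Q\oplus B)^\U$, whence $\D(P_n)\preceq P$.
\end{proof}

The next result provides the strongly doubling algebras that we need. We postpone its proof to the Appendix.

\begin{Proposition}\label{Prop : contraction}
Let $N$ be a $\sigma$-finite von Neumann algebra of type $\II_\infty$ with a faithful normal semifinite trace $\tau$ and an automorphism $\theta$ such that $\tau\circ\theta\leq\lambda\tau$ for some $\lambda\in(0,1)$. Suppose that
\[
z\leq\bigvee_{n\geq m}\theta^n(z)\quad\text{for every central projection $z$ and every $m\geq1$}.
\]
Then $qNq$ is strongly doubling for every nonzero projection $q$ with $\tau(q)<\infty$.
\end{Proposition}

We now turn to the effect of doubling on model completeness.

\begin{Definition}
A \emph{model companion} of the universal theory of $M$ is a model complete theory $T$ such that
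\begin{enumerate}[\normalfont(i)]
\item every model $K$ of $T$ satisfies $K\preceq M$;
\item every $N\preceq M$ embeds into a model of $T$.
\end{enumerate}
\end{Definition}

A model companion exists exactly when the existentially closed models of the universal theory of $M$ form an elementary class. If the complete theory of $M$ is model complete, then it is such a companion.

The following theorem extends the criteria of \cite{FJP} and \cite[Thm.\ 5.8]{Aru} to arbitrary W$^*$-probability spaces. The formula and the block diagonal embedding in its proof are adapted from \cite{FJP}, while the use of property (T) to exclude model companions goes back to \cite{GHS}.

\begin{Theorem}\label{Thm : no companion}
The universal theory of a doubling W$^*$-probability space has no model companion.
\end{Theorem}

\begin{proof}
Let $M$ be doubling and suppose that $T$ is a model companion of its universal theory. Consider the group $\Gamma\coloneqq\mathrm{SL}_3(\Z)$ with a finite generating set $\Sigma$. Since $\Gamma$ has property (T), there is a constant $C$ such that
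\begin{equation}\label{Eq : Kazhdan}
\|\rho(g)\xi-\xi\|\leq C\sum_{s\in\Sigma}\|\rho(s)\xi-\xi\|
\end{equation}
for every unitary representation $\rho$, vector $\xi$, and $g\in\Gamma$ (see \cite[Ch.\ 1]{BHV}). Since $\Gamma$ is residually finite, its group von Neumann algebra $L(\Gamma)$ embeds into an ultrapower of $\HR$. By Proposition \ref{Prop : permanence}(\ref{item : doubling R}), this yields $L(\Gamma)\preceq M$. Hence, $L(\Gamma)$ embeds into a model $(K,\psi)$ of $T$. The images $u_g$ of the canonical unitaries lie in the centralizer of $\psi$ and are orthonormal.

The rule $z\mapsto u_gzu_g^*$ defines a unitary representation of $\Gamma$ on $L^2(K,\psi)$, and
\[
\|u_gzu_g^*-z\|_\psi=\|[z,u_g]\|_\psi\quad\text{for every }z\in K.
\]
Let $\vec u\coloneqq(u_s)_{s\in\Sigma}$ and consider the following formula, whose variables range over $S_1$ and whose norm is that of the ambient state:
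\[
\chi(\vec x,y)\coloneqq\sup_{z}\Big(\|[z,y]\|_\varphi-C\sum_{s\in\Sigma}\|[z,x_s]\|_\varphi\Big).
\]
By Condition (\ref{Eq : Kazhdan}), we have $\chi(\vec u,u_g)\leq0$ in $K$ for every $g\in\Gamma$.

Enumerate $\Gamma$ without repetitions as $g_0,g_1,\dots$ and let $\U$ be a nonprincipal ultrafilter over $\N$. Put
\[
K_1\coloneqq K^\U,\qquad K_2\coloneqq K_1^\U,\qquad b\coloneqq(u_{g_n})_\U\in S_1(K_1).
\]
We identify $K$ with its diagonal copy in $K_1$. By \L o\'s's Theorem, $K_1$ is a model of $T$ in which
\begin{equation}\label{Eq : chi small}
\chi(\vec u,b)\leq0.
\end{equation}
There are two natural embeddings of $K_1$ into $K_2$: the diagonal embedding $f$ and the ultrapower $f'$ of the inclusion $K\subseteq K_1$. They agree on $K$. On the other hand, in the norm given by the state of $K_2$,
\[
\|f(b)-f'(b)\|^2=\lim_{m\to\U}\lim_{n\to\U}\|u_{g_n}-u_{g_m}\|_\psi^2=2.
\]

Define an embedding $h\colon K_1\to\D(K_2)$ by
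\[
h(x)\coloneqq e_{11}\otimes f(x)+e_{22}\otimes f'(x).
\]
The unitary $w\coloneqq(e_{12}+e_{21})\otimes1$ lies in the centralizer of the state of $\D(K_2)$ and, therefore, in $S_1(\D(K_2))$. It commutes with each $h(u_s)$, whereas
\[
[w,h(b)]=(e_{12}-e_{21})\otimes(f'(b)-f(b))
\]
has norm $\sqrt2$ with respect to that state. From $K_2\preceq M$ and Proposition \ref{Prop : permanence}(\ref{item : doubling R}) we obtain $\D(K_2)\preceq M$. Hence, there is an embedding $j$ of $\D(K_2)$ into a model $K_3$ of $T$. Taking $z=j(w)$, we see that
\[
\chi(jh(\vec u),jh(b))\geq\sqrt2
\]
in $K_3$. Together with Condition (\ref{Eq : chi small}), this shows that the embedding $j\circ h\colon K_1\to K_3$ is not elementary, which contradicts the model completeness of $T$.
\end{proof}

\section{Type III factors}

This section is concerned with the following result, in which no separability assumption is made.

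\begin{Theorem}\label{Thm : main}
Let $M$ be a $\sigma$-finite factor of type $\III$ and $\varphi$ a faithful normal state on $M$. Then the universal theory of $(M,\varphi)$ has no model companion. In particular, the theory of $(M,\varphi)$ is not model complete.
\end{Theorem}

For a McDuff factor, doubling can be obtained from central sequences. The next example shows that they are not available in general.

\begin{Example}[\textsf{Full factors}]
For every $0<\lambda\leq1$ there is a full factor $M$ of type $\III_\lambda$ with separable predual \cite{Con74}. For such a factor and a nonprincipal ultrafilter $\U$ over $\N$, we have $M'\cap M^\U=\C$ \cite[Sec.\ 5]{AH}. Hence, no embedding of $\D(M)$ into $M^\U$ restricts to the diagonal embedding on $1\otimes M$.
\qed
\end{Example}

Nonetheless, other embeddings always exist:

\begin{Theorem}\label{Thm : type III doubles}
Let $M$ be a $\sigma$-finite factor of type $\III$ and $\varphi$ a faithful normal state on $M$. Then $(M,\varphi)$ is doubling. Consequently, $(M,\varphi)$ has the same universal theory as its tensor product with $\HR$.
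\end{Theorem}

Theorem \ref{Thm : main} follows at once from Theorems \ref{Thm : type III doubles} and \ref{Thm : no companion}. It remains to prove Theorem \ref{Thm : type III doubles}, and we begin with the factors that are not of type $\III_0$.

For a normal positive functional $\varphi$ on $M$ and $v\in M$, let $v\varphi v^*\coloneqq\varphi(v^*\cdot v)$. Let $\widetilde M$ be the continuous core of $M$, with its dual action $\vartheta$ and its trace $\widetilde\tau$ satisfying $\widetilde\tau\circ\vartheta_s=e^{-s}\widetilde\tau$. The density $h_\varphi$ of the dual weight of $\varphi$ is a positive operator affiliated with $\widetilde M$. It depends additively and positively homogeneously on $\varphi$, and
\[
\vartheta_s(h_\varphi)=e^{-s}h_\varphi,\qquad h_{v\varphi v^*}=vh_\varphi v^*.
\]
The projection $e_\varphi\coloneqq1_{(1,\infty)}(h_\varphi)$ has trace $\varphi(1)$. Thus, the rule
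\[
\widehat\varphi(z)\coloneqq\widetilde\tau(e_\varphi z)
\]
defines a normal positive functional on the center of $\widetilde M$.

\begin{Theorem}[{\cite[Main Theorem]{HS}}]\label{Thm : HS}
For all normal states $\varphi$ and $\psi$ on a von Neumann algebra $M$,
\[
\inf\{\|u\psi u^*-\varphi\|\mid u\in M\text{ is unitary}\}=\|\widehat\psi-\widehat\varphi\|.
\]
\end{Theorem}

For a factor of type $\III_1$ the center of $\widetilde M$ is trivial, and this is the transitivity theorem of Connes and St{\o}rmer \cite{CS}. For a factor of type $\III_\lambda$ with $0<\lambda<1$, the automorphism $\vartheta_{\log\lambda}$ is the identity on the center of $\widetilde M$ (see \cite[Sec.\ XII.1]{Tak}).

\begin{Proposition}\label{Prop : lambda positive}
A $\sigma$-finite factor $M$ of type $\III_\lambda$ with $0<\lambda\leq1$ is doubling with respect to every faithful normal state $\varphi$.
\end{Proposition}

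\begin{proof}
Let $\mu\coloneqq\lambda$ if $\lambda<1$, and $\mu\coloneqq1/2$ otherwise. Then $\vartheta_{\log c}$ fixes the center of $\widetilde M$ pointwise whenever $c$ is a power of $\mu$. For such a number $c$ we have $h_{c\varphi}=\vartheta_{-\log c}(h_\varphi)$ and, therefore,
\begin{equation}\label{Eq : scaling}
\widehat{c\varphi}(z)=\widetilde\tau(\vartheta_{-\log c}(e_\varphi)z)=\widetilde\tau(\vartheta_{-\log c}(e_\varphi z))=c\,\widehat\varphi(z)
\end{equation}
for every central $z$.

There is a sequence $(c_i)_{i\in\N}$ of powers of $\mu$ with sum $1/2$. Indeed, put $r_0\coloneqq1/2$, let $c_i$ be the largest power of $\mu$ strictly below $r_i$, and put $r_{i+1}\coloneqq r_i-c_i$. Then $0<r_{i+1}\leq(1-\mu)r_i$, so $r_i\to0$. As $M$ is properly infinite, it contains isometries $v_{a,i}$, for $a\in\{1,2\}$ and $i\in\N$, whose range projections are orthogonal and have sum $1$. Consider the faithful normal state
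\[
\psi\coloneqq\sum_{a,i}c_i\,v_{a,i}\varphi v_{a,i}^*.
\]
The summands have orthogonal supports, whence $e_\psi=\sum_{a,i}v_{a,i}e_{c_i\varphi}v_{a,i}^*$. By Condition (\ref{Eq : scaling}), we obtain $\widehat\psi=\sum_{a,i}c_i\widehat\varphi=\widehat\varphi$. Therefore, Theorem \ref{Thm : HS} provides unitaries $u_k$ such that $u_k\psi u_k^*\to\varphi$ in norm. Each $(M,u_k\psi u_k^*)$ is isomorphic to $(M,\psi)$. Thus, Proposition \ref{Prop : limits}(\ref{item : norm}) yields $(M,\psi)\preceq(M,\varphi)$.

Lastly, the rule $e_{ab}\otimes e_{ij}\otimes x\mapsto v_{a,i}xv_{b,j}^*$ defines an isomorphism
\[
(\MM_2,\tr)\vot(B(\ell^2\N),\omega)\vot(M,\varphi)\cong(M,\psi),
\]
where $\omega$ is the diagonal state with weights $2c_i$. The subalgebra $\MM_2\otimes1\otimes M$ is invariant and isomorphic to $\D(M,\varphi)$. Hence, $\D(M,\varphi)\preceq(M,\psi)\preceq(M,\varphi)$.
\end{proof}

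In type $\III_0$, no $\vartheta_s$ with $s\neq0$ is the identity on the center of $\widetilde M$, so the above argument breaks down. We use the discrete decomposition instead.

\begin{Theorem}[{\cite[Thm.\ 5.3.1]{Con73}}]\label{Thm : Connes}
Every $\sigma$-finite factor of type $\III_0$ is a crossed product $N\rtimes_\theta\Z$, where
\begin{enumerate}[\normalfont(i)]
\item $N$ is of type $\II_\infty$ and has diffuse center;
\item $\theta$ acts ergodically on the center of $N$;
\item $\tau\circ\theta\leq\lambda\tau$ for some faithful normal semifinite trace $\tau$ on $N$ and some $\lambda\in(0,1)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Rem : recurrence}
In this situation, for every nonzero central projection $z\in N$ and $m\geq0$,
\[
\bigvee_{n\geq m}\theta^n(z)=1=\bigvee_{n\geq m}\theta^{-n}(z).
\]
To see this, let $y$ be the first of these joins. Then $\theta(y)\leq y$, and the translates of $w\coloneqq y-\theta(y)$ under the powers of $\theta$ are pairwise orthogonal. If $w\neq0$, there is a central projection $0<w'<w$, and $\sum_{n\in\Z}\theta^n(w')$ is a fixed projection different from $0$ and $1$. This contradicts ergodicity. Hence, $\theta(y)=y$ and $y=1$. The same argument applies to $\theta^{-1}$.
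\qed
\end{Remark}

It is known that a factor of type $\III_0$ is the limit of a chain of algebras of type $\II_\infty$ (see \cite[Sec.\ 5.3]{Con73} and \cite[Sec.\ 8]{HS}). We give the construction because we need to identify the members of the chain.

\begin{Proposition}\label{Prop : towers}
Let $M=N\rtimes_\theta\Z$ be as in Theorem \ref{Thm : Connes}. There are a faithful normal state $\varphi_0$ on $M$ and an increasing sequence of invariant subalgebras $M_k$ of $(M,\varphi_0)$ such that
\begin{enumerate}[\normalfont(i)]
\item the algebras $M_k$ generate $M$;
\item each $M_k$ is isomorphic to $Ne_k$ for a nonzero central projection $e_k$ of $N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $u\in M$ be the canonical unitary, so that $uxu^*=\theta(x)$ for $x\in N$, and let $E\colon M\to N$ be the canonical conditional expectation. Since the center of $N$ is diffuse and $\sigma$-finite, it contains a decreasing sequence of nonzero projections $e_k$ with infimum $0$. Let $M_k$ be generated by $N$ and $u(1-e_k)$. These algebras increase. They generate $M$ because $u(1-e_k)\to u$ strongly.

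Choose a faithful normal state $\omega$ on $N$ and put $\varphi_0\coloneqq\omega\circ E$. The group $\sigma^{\varphi_0}$ restricts to $\sigma^\omega$ on $N$ and, therefore, fixes each $e_k$. Furthermore, $u\varphi_0u^*=\omega\circ\theta^{-1}\circ E$. Computing Connes cocycles, we obtain
\[
u\,\sigma_t^{\varphi_0}(u^*)=[D(u\varphi_0u^*):D\varphi_0]_t=[D(\omega\circ\theta^{-1}):D\omega]_t\in N.
\]
Thus, $\sigma_t^{\varphi_0}(u)\in Nu$, and each $M_k$ is invariant.

It remains to identify $M_k$. Put $e\coloneqq e_k$ and $v\coloneqq u(1-e)$. Both $v^*v$ and $vv^*$ are central in $N$, and $vx=\theta(x)v$ for $x\in N$. Consequently, the elements $xv^n$ and $x(v^*)^n$, with $x\in N$ and $n\geq0$, span a weakly dense $*$-subalgebra of $M_k$. As $ve=0$ and $e$ commutes with $N$, it follows that
\[
eM_ke=Ne.
\]
For each $n\geq0$, the partial isometry $ev^n\in M_k$ has range projection below $e$ and initial projection
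\[
\theta^{-n}(e)\prod_{0\leq j<n}(1-\theta^{-j}(e)).
\]
These initial projections have sum $\bigvee_{n\geq0}\theta^{-n}(e)$, which is $1$ by Remark \ref{Rem : recurrence}. Hence, $e$ has central support $1$ in $M_k$. Moreover, $e$ is properly infinite because $Ne$ is of type $\II_\infty$. As $M_k$ is $\sigma$-finite, $e$ is equivalent to $1$ in $M_k$. We conclude that $M_k\cong eM_ke=Ne$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{Thm : type III doubles}]
The second assertion follows from the first by Proposition \ref{Prop : permanence}(\ref{item : doubling R}), because $M$ embeds into $\HR\vot M$. In view of Proposition \ref{Prop : lambda positive}, it suffices to prove the first one when $M$ is of type $\III_0$.

Write $M=N\rtimes_\theta\Z$ as in Theorem \ref{Thm : Connes}, and let $\varphi_0$, $M_k$, and $e_k$ be given by Proposition \ref{Prop : towers}. By Remark \ref{Rem : recurrence}, we can apply Proposition \ref{Prop : contraction} to $N$. Thus, every nonzero corner of $N$ of finite trace is strongly doubling, and in particular so is every such corner of $Ne_k$. By Proposition \ref{Prop : semifinite}, the algebra $M_k\cong Ne_k$ is doubling with respect to each of its faithful normal states.

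Let $E_k\colon M\to M_k$ be the $\varphi_0$-preserving conditional expectation and put $\varphi_n\coloneqq\varphi\circ E_n$. This is a faithful normal state. For $k\geq n$ we have $E_n\circ E_k=E_n$, whence $\varphi_n\circ E_k=\varphi_n$. Therefore, the algebras $M_k$ with $k\geq n$ are invariant in $(M,\varphi_n)$. They are doubling and generate $M$, so $(M,\varphi_n)$ is doubling by Proposition \ref{Prop : permanence}(\ref{item : doubling chain}).

Lastly, $\varphi_n\to\varphi$ in norm. Indeed, if $a,b\in M_k$ and $n\geq k$, then the functional $\rho\coloneqq\varphi_0(a\cdot b)$ satisfies $\rho\circ E_n=\rho$. As the union of the algebras $M_k$ is dense in $L^2(M,\varphi_0)$, these functionals span a norm dense subspace of the predual of $M$. Since the maps $\rho\mapsto\rho\circ E_n$ are contractions, they converge pointwise to the identity. By Proposition \ref{Prop : permanence}(\ref{item : doubling norm}), we conclude that $(M,\varphi)$ is doubling.
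\end{proof}

We end by collecting the consequences for factors of arbitrary type.

\begin{Corollary}\label{Cor : classification}
Let $M$ be a $\sigma$-finite factor and $\varphi$ a faithful normal state on $M$. If $M$ is of type $\II$, assume that some nonzero finite corner of $M$ is doubling with respect to its trace. Then the theory of $(M,\varphi)$ is model complete if and only if $M$ is of type $\I$. In particular, this equivalence holds for every $\sigma$-finite factor with QWEP.
\end{Corollary}

\begin{proof}
If $M$ is of type $\III$, we apply Theorem \ref{Thm : main}. If $M$ is of type $\II$, then $(M,\varphi)$ is doubling by Example \ref{Exa : finite factors} and Proposition \ref{Prop : semifinite}, and we apply Theorem \ref{Thm : no companion}.

Suppose that $M$ is of type $\I$. For every $\varepsilon>0$ there is a projection $p\in M$ of finite rank with $\|1-p\|_\varphi<\varepsilon$. For $x\in S_n(M)$ we have
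\[
\|x-pxp\|_\varphi\leq\|(1-p)x\|_\varphi+\|px(1-p)\|_\varphi\leq2n\varepsilon,
\]
and similarly for $x^*$. As $pMp$ is finite dimensional, each sort $S_n(M)$ is compact. Therefore, $(M,\varphi)$ is the only model of its theory up to isomorphism. An isometry of a compact metric space into itself is surjective, so every embedding of $(M,\varphi)$ into itself is an automorphism. Hence, the theory is model complete.

Finally, let $M$ be of type $\II$ with QWEP. Its finite corners $Q$ have QWEP and, by Kirchberg's theorem \cite{Kir}, satisfy $Q\preceq\HR$. They are doubling by Example \ref{Exa : finite factors}.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{Theorem}{0}
\renewcommand{\theTheorem}{A.\arabic{Theorem}}

\begin{proof}[Proof of Proposition \ref{Prop : contraction}]
Let $Z$ be the center of $N$ and $c(f)\in Z$ the central support of a projection $f$. When $\tau(f)<\infty$, we identify the center of $fNf$ with $Zc(f)$ and write
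\[
T_f\colon fNf\to Zc(f)
\]
for the center-valued trace, so that $T_f(f)=c(f)$. By its uniqueness, for $x\in fNf$ and a projection $w\in Z$ we have
\begin{equation}\label{Eq : ctr}
T_{fw}(xw)=T_f(x)w\quad\text{and}\quad T_{\theta(f)}(\theta(x))=\theta(T_f(x)).
\end{equation}
Fix a nonzero projection $q$ of finite trace and put $Q\coloneqq qNq$. For $d\in Zc(q)$, let $\|d\|_1\coloneqq\tau(|d|q)$. Notice that $\tau(x)=\tau(T_q(x)q)$ for every $x\in Q$.

We first show that $q$ can be almost filled with pairs of copies of a small projection.

\begin{Claim}\label{Claim : filling}
Let $z\leq c(q)$ be a nonzero central projection and $f$ a projection of finite trace with $c(f)=z$. There are a $*$-homomorphism $\beta\colon\MM_2\otimes fNf\to Qz$ and a projection $r\leq qz$ such that $\tau(r)\leq2\tau(f)$ and
\[
T_q(\beta(a\otimes y))=\tr(a)\,T_f(y)\,(z-T_q(r))\quad\text{for all }a\in\MM_2\text{ and }y\in fNf.
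\]
\end{Claim}

\begin{proof}[Proof of the Claim]
Since $N$ is properly infinite, it contains isometries $s_1$ and $s_2$ with orthogonal ranges. Put $g\coloneqq s_1fs_1^*+s_2fs_2^*$. Then $c(g)=z$ and $\tau(g)=2\tau(f)$. Moreover, the rule $e_{ab}\otimes y\mapsto s_ays_b^*$ is a $Z$-linear isomorphism, by which we identify $\MM_2\otimes fNf$ with $gNg$. Under this identification, $T_g(a\otimes y)=\tr(a)T_f(y)$.

Take a maximal family of pairwise orthogonal projections $q_i\leq qz$ such that each $q_i$ is equivalent to $gy_i$ for some nonzero central projection $y_i\leq z$. Let $r\coloneqq qz-\sum_iq_i$. By the comparison theorem, there is a central projection $y\leq z$ such that
\[
gy\precsim ry\quad\text{and}\quad r(z-y)\precsim g(z-y).
\]
The maximality of the family forces $y=0$. Hence, $r\precsim g$ and $\tau(r)\leq2\tau(f)$.

Choose partial isometries $v_i$ with $v_i^*v_i=gy_i$ and $v_iv_i^*=q_i$, and define
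\[
\beta(b)\coloneqq\sum_iv_ibv_i^*\quad\text{for }b\in gNg.
\]
This is a $Z$-linear $*$-homomorphism with $\beta(g)=qz-r$. Therefore, the map $\Phi\coloneqq T_q\circ\beta$ is bounded and $Z$-linear, and it satisfies $\Phi(bb')=\Phi(b'b)$. By Dixmier's averaging theorem, $T_g(b)g$ is a norm limit of convex combinations of unitary conjugates of $b$ in $gNg$. Consequently,
\[
\Phi(b)=\Phi(T_g(b)g)=T_g(b)\Phi(g)=T_g(b)(z-T_q(r)).\qedhere
\]
\end{proof}

Next, we use $\theta$ to move $Q$ into a small corner without changing much the center-valued traces of finitely many elements.

\begin{Claim}\label{Claim : approximation}
For every finite set $F$ of contractions in $Q$ and every $\varepsilon>0$, there is a $*$-homomorphism $\pi\colon\MM_2\otimes Q\to Q$ such that
\[
\|T_q(\pi(a\otimes x))-\tr(a)T_q(x)\|_1\leq\varepsilon\quad\text{for all $x\in F$ and all contractions }a\in\MM_2.
\]
\end{Claim}

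\begin{proof}[Proof of the Claim]
Let $\delta\coloneqq\varepsilon/(4\tau(q))$ and choose $m\geq1$ with $\sum_{n\geq m}\lambda^n\leq\delta$. By the spectral theorem, $c(q)$ is a finite sum of nonzero central projections $z$, on each of which the elements $T_q(x)$ are almost scalar: for every $x\in F$ there is $t_{x,z}\in\C$ such that
\begin{equation}\label{Eq : almost scalar}
\|T_q(x)z-t_{x,z}z\|\leq\delta.
\end{equation}
Fix one of these projections $z$. As $z\leq\bigvee_{n\geq m}\theta^n(z)$, there are pairwise orthogonal central projections $w_n\leq\theta^n(z)$, for $n\geq m$, with sum $z$. Define
\[
\alpha(x)\coloneqq\sum_{n\geq m}\theta^n(xz)w_n\quad\text{for }x\in Q,
\]
and let $f\coloneqq\alpha(q)$. Then $\alpha$ is a unital $*$-homomorphism from $Q$ to $fNf$. Since $c(qz)=z$, we have $c(f)=\sum_n\theta^n(z)w_n=z$. Furthermore,
\[
\tau(f)\leq\sum_{n\geq m}\tau(\theta^n(qz))\leq\sum_{n\geq m}\lambda^n\tau(qz)\leq\delta\,\tau(qz).
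\]
From Condition (\ref{Eq : ctr}) it follows that
\[
T_f(\alpha(x))-t_{x,z}z=\sum_{n\geq m}\theta^n\big(T_q(x)z-t_{x,z}z\big)w_n\quad\text{for }x\in F.
\]
Applying Condition (\ref{Eq : almost scalar}) twice, we obtain
\[
\|T_f(\alpha(x))-T_q(x)z\|\leq2\delta\quad\text{for }x\in F.
\]

Let $\beta$ and $r$ be given by Claim \ref{Claim : filling} for $z$ and $f$, and put $\pi_z\coloneqq\beta\circ(\id\otimes\alpha)$. For $x\in F$ and a contraction $a\in\MM_2$,
\[
T_q(\pi_z(a\otimes x))-\tr(a)T_q(x)z=\tr(a)\Big(T_f(\alpha(x))-T_q(x)z-T_f(\alpha(x))T_q(r)\Big).
\]
As $\|T_f(\alpha(x))\|\leq1$ and $\|T_q(r)\|_1=\tau(r)\leq2\delta\,\tau(qz)$, the norm $\|\cdot\|_1$ of this element is at most $4\delta\,\tau(qz)$. The maps $\pi_z$ take values in the pairwise orthogonal summands $Qz$ of $Q$. Hence, their sum $\pi$ is a $*$-homomorphism, for which the total error is at most $4\delta\,\tau(q)=\varepsilon$.
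\end{proof}

Direct the pairs $i=(F,\varepsilon)$ by increasing $F$ and decreasing $\varepsilon$, and let $\U$ be an ultrafilter over them that contains every final segment. For each $i$, let $\pi_i$ be given by Claim \ref{Claim : approximation}. The rule $y\mapsto(\pi_i(y))_\U$ defines a $*$-homomorphism $\pi\colon\MM_2\otimes Q\to Q^\U$, and
\begin{equation}\label{Eq : limit ctr}
\lim_{i\to\U}\|T_q(\pi_i(a\otimes x))-\tr(a)T_q(x)\|_1=0\quad\text{for all }a\in\MM_2\text{ and }x\in Q.
\end{equation}
In particular, $\tau^\U\circ\pi=\tr\otimes\tau$. It follows that $\pi$ is unital.

Finally, consider projections $p_1,\dots,p_n\in Q$ with sum $q$ and put $p_{j,i}\coloneqq\pi_i(1\otimes p_j)$. By the comparison theorem, there are partial isometries $s_{j,i}\in Q$ with $s_{j,i}^*s_{j,i}\leq p_{j,i}$ and $s_{j,i}s_{j,i}^*\leq p_j$ such that
\[
\tau(p_{j,i}-s_{j,i}^*s_{j,i})+\tau(p_j-s_{j,i}s_{j,i}^*)=\|T_q(p_{j,i})-T_q(p_j)\|_1.
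\]
By Condition (\ref{Eq : limit ctr}), the right-hand side tends to $0$ along $\U$. Therefore, $s_j\coloneqq(s_{j,i})_\U$ is a partial isometry of $Q^\U$ with initial projection $\pi(1\otimes p_j)$ and range projection $p_j$. The element $s\coloneqq s_1+\dots+s_n$ is a unitary, and the trace-preserving map $y\mapsto s\pi(y)s^*$ sends each $1\otimes p_j$ to $p_j$. Hence, $Q$ is strongly doubling.
\end{proof}

\end{document}
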